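# Optimal growth of the Jónsson distributivity spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipparini proved that the distributivity spectrum of a variety satisfies $J(m\ell)\le \ell J(m)$. For every value of $m$ and of $J(m)$, we replace the growth rate in this inequality by the optimal one. It follows that every spectrum has the form $\lambda M+O(1)$ with $\lambda$ an integer. We also find the exact maximum of $J(M)$ over $n$-distributive varieties, and settle the odd case of Day's problem on their modularity level. Finally, we show that Jónsson terms can always be replaced by equally many directed Jónsson terms.

## 1. Introduction

Juxtaposition of relations denotes intersection, and $\beta\circ_r\gamma$ is $\beta\circ\gamma\circ\beta\circ\cdots$ with $r$ factors. For a congruence distributive variety $\mathcal V$, let $J_{\mathcal V}(M)$ be the least $N$ such that $\mathcal V$ satisfies the congruence identity
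$$\alpha(\beta\circ_{M+1}\gamma)\subseteq\alpha\beta\circ_{N+1}\alpha\gamma. \tag{1}$$
The variety is *$n$-distributive* if $J_{\mathcal V}(1)\le n-1$. It is *$r$-modular* if it satisfies $\alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq\alpha\beta\circ_r\alpha\gamma$.

### Previous results

The main result of Lipparini [L1, Corollary 2.2] is
$$J_{\mathcal V}(m)\le k\quad\Longrightarrow\quad J_{\mathcal V}(m\ell)\le k\ell. \tag{2}$$
For $n$-distributive varieties this gives $J_{\mathcal V}(M)\le(n-1)M$. The best improvements known to me are also due to Lipparini.

* For $n=3$ and $M\ge3$, the optimal bound is $M$ [L1].
* For $n=4$, the optimal bound is $2M+1$ for odd $M$ and $2M+2$ for even $M$ [L4].
* For odd $n$, one has $J_{\mathcal V}(M)\le(n-2)M+2$ [L3].
* For even $n\ge4$, one has $J_{\mathcal V}(3)\le3n-5$ [L4].

Finding the optimal bound for $n>4$ is Problem 4.2 of [L4].

Day [D] proved that $n$-distributive varieties are $(2n-1)$-modular and asked whether this is optimal. By [L2], it is optimal for even $n$. For odd $n$, that paper leaves open whether the optimal value is $2n-2$ or $2n-3$.

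### New results

For $m,k\ge1$ put
$$q(m,k)=\begin{cases}\lfloor k/m\rfloor & m\text{ even},\\ \lfloor (k+1)/(m+1)\rfloor & m\text{ odd}.\end{cases}$$
In both cases $q(m,k)\le k/m$.

**Theorem A.** *Let $q=q(m,k)$. If $J_{\mathcal V}(m)\le k$, then*
$$J_{\mathcal V}(M)\le qM+k\qquad\text{for all }M\ge1.$$
*The coefficient $q$ is optimal for all $m$ and $k$: some variety has $J_{\mathcal V}(m)\le k$ and $J_{\mathcal V}(M)\ge qM$ for all $M$.*

Thus (2) is attained when $k=qm$. In every other case, Theorem A is strictly stronger than (2) for all $\ell>k/(k-qm)$.

**Corollary B.** *For every congruence distributive variety there are integers $\lambda,C\ge0$ such that $\lambda M\le J_{\mathcal V}(M)\le\lambda M+C$ for all $M$.*

For $m=1$ we obtain exact values, solving the problem from [L4].

**Theorem C.** *Let $n,M\ge2$ and $f=\lfloor n/2\rfloor$. The maximum of $J_{\mathcal V}(M)$ over all $n$-distributive varieties is*
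$$\begin{cases} f(M+1)-1 & \text{if $M$ is odd},\\ 2n-3 & \text{if $M=2$ and $n$ is odd},\\ f(M+2)-2 & \text{otherwise.}\end{cases}$$
*Each maximum is attained by a variety generated by a finite algebra.*

**Theorem D.** *For every odd $n\ge3$, some finite algebra generates an $n$-distributive variety that is not $(2n-3)$-modular. Hence the optimal value in Day's problem is $2n-2$ for odd $n$.*

**Theorem E.** *Every $n$-distributive variety has directed Jónsson terms $d_0,\dots,d_n$.*

Kazda, Kozik, McKenzie and Moore [KKMM] proved that directed Jónsson terms of some length exist. Lipparini [L2] showed that in general one cannot use fewer terms than in Theorem E, and left the optimal number open.

For $m\ge2$, we do not determine the best additive constant in Theorem A.

### Sources of ideas

Repeatedly shortening a witnessing sequence by two steps is the method of [L4] for $n=4$. Our substitutions are also related to the boxes and left powers of [KKMM]. The chains of Section 2 are the mixed Jónsson conditions of [KV, L2]. Lower bounds for even $n$ are indicated in [L2, Remark 10.1], and I claim no priority for those. Section 5 uses the standard construction of a homomorphism dual of a path.

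## 2. Chains

By [L1, Theorem 2.1], $J_{\mathcal V}(m)\le k$ holds if and only if there are terms $s_0,\dots,s_{k+1}$ in $x_0,\dots,x_{m+1}$ satisfying the following identities, which we call $(*)$:

* $s_0=x_0$, $s_{k+1}=x_{m+1}$, and $s_i(x,x_1,\dots,x_m,x)=x$ for all $i$;
* for even $i$, $s_i=s_{i+1}$ after identifying $x_0=x_1,\ x_2=x_3,\dots$;
* for odd $i$, $s_i=s_{i+1}$ after identifying $x_1=x_2,\ x_3=x_4,\dots$.

A *chain* of length $k$ consists of ternary terms $t_1,\dots,t_k$, called *links*, and binary terms $u_0,\dots,u_k$. They satisfy
$$u_0(x,z)=x,\qquad u_k(x,z)=z,\qquad t_i(x,y,x)=x,$$
and each link is designated as one of two kinds:
$$\begin{array}{lll}
\text{forward }(\mathsf F):& t_i(x,x,z)=u_{i-1}(x,z),& t_i(x,z,z)=u_i(x,z);\\
\text{backward }(\mathsf B):& t_i(x,z,z)=u_{i-1}(x,z),& t_i(x,x,z)=u_i(x,z).
\end{array}$$
The resulting word $\omega\in\{\mathsf F,\mathsf B\}^k$ is the *type* of the chain.

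Being $n$-distributive means having a chain of type $\omega_n=\mathsf{FBFB}\cdots$, of length $n-1$. Having directed Jónsson terms $d_0,\dots,d_n$ means having a chain of type $\mathsf F^{n-1}$. The terms $t_{k+1-i}(z,y,x)$ and $u_{k-i}(z,x)$ form the *reversed chain*, whose type is $\omega$ read backwards.

Let $\mathcal W_\omega$ be the variety whose operations and defining identities are those of a chain of type $\omega$. It is idempotent. If $\mathcal V$ has such a chain, then its algebras have term reducts in $\mathcal W_\omega$. So it suffices to prove upper bounds for $\mathcal W_\omega$.

**Lemma 1.** *If $J_{\mathcal V}(m)\le k$, then $\mathcal V$ has a chain of length $k$ with exactly $q(m,k)$ forward links.*

*Proof.* Take terms satisfying $(*)$. Put $c_0=2$. If $c_{i-1}\le m$, put $c_i=c_{i-1}+1$. Otherwise let $c_i\in\{1,2\}$ have the parity of $i$. Then $1\le c_i\le m+1$ and $c_i\equiv i\pmod 2$ for all $i$.

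Substitute $x$ in the first $c_i$ places and $z$ in the others. By $(*)$, this turns $s_i$ and $s_{i+1}$ into the same binary term $u_i$. We have $u_0=x$ and $u_k=z$.

Obtain $t_i$ from $s_i$ by putting $x$ in the first $\min(c_{i-1},c_i)$ places, $y$ in the next $|c_i-c_{i-1}|$ places, and $z$ in the rest. Then $t_i(x,y,x)=x$. The link is backward if $c_i>c_{i-1}$ and forward if $c_i<c_{i-1}$.

For even $m$, the decreases occur at $i=m,2m,3m,\dots$. For odd $m$, they occur when $m+1$ divides $i+1$. There are $q(m,k)$ such $i\le k$. ∎

## 3. Shortening walks

Fix a type $\omega$ of length $k$ and an integer $M\ge1$, and work in $\mathcal W_\omega$. Throughout, **$P$ is the least even integer greater than $M$**.

Take symbols $v_{-1},v_0,\dots,v_{M+1}$. Let $\Gamma_0$ and $\Gamma_1$ be the free algebras on those with even and odd index, respectively. They are the two sides of a bipartite graph, defined as follows.

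For $0\le j\le M+1$, let $b_j\in\Gamma_0\times\Gamma_1$ be the pair with entries $v_{j-1},v_j$, in the appropriate order. The *edges* are the pairs $t(b_0,\dots,b_{M+1})$, where $t$ is a term. An edge is *solid* if $t$ can be chosen to satisfy $t(x,x_1,\dots,x_M,x)=x$. In particular, $b_0$ and $b_{M+1}$ are solid.

A *route* is a walk along solid edges from $v_0$ to $v_M$ or $v_{M+1}$. The terms representing its edges, together with the two outer projections, satisfy $(*)$. Hence **a route of length $N$ proves $J_{\mathcal W_\omega}(M)\le N$.**

Terms act coordinatewise on walks of equal length that start on the same side. Applying a link to three walks gives a solid walk whenever the first and third are solid.

Write $x\sim_d y$ if some walk of length exactly $d$, not necessarily solid, joins $x$ to $y$. Write $\sim$ for $\sim_1$. Every vertex lies on an edge, so $x\sim_dy$ implies $x\sim_{d+2}y$.

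Call a vertex *inner* if it is generated by the $v_j$ on its side with $0\le j\le M$. Let $\langle X\rangle$ be the subalgebra generated by $X$, and let $\langle X,I\rangle$ be generated by $X$ and the inner vertices on the same side. Let $\rho$ be the endomorphism of each side given by $v_{-1}\mapsto v_1$ and $v_{M+1}\mapsto v_{M-1}$, with the other generators fixed. It retracts each side onto its inner vertices.

We use three facts.

**(F1)** If $x\sim_dy$ for all $x\in X$ and $y\in Y$, then the same holds for all $x\in\langle X\rangle$ and $y\in\langle Y\rangle$. This follows from idempotence, by treating one argument at a time.

**(F2)** Whenever the sides of $x,y$ agree with the parity of the length, we have $x\sim_{M+1}y$. Under the same proviso, $x\sim_My$ if $x$ or $y$ is inner. Both statements are clear for generators, and (F1) extends them.

**(F3)** If $x\sim y$, then $x\sim\rho y$. It suffices to check this on the edges $b_j$. Consequently, applying $\rho$ to the interior vertices of a walk gives a walk with the same ends and inner interior vertices.

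**Lemma 2.** *There is an infinite solid walk $p_0,p_1,\dots$ whose sufficiently long initial segments are routes, and which satisfies*
$$p_s\in\langle p_{s+P},I\rangle\qquad\text{for all even }s. \tag{3}$$

*Proof.* For $s\ge kP$, let $p_s$ be whichever of $v_M,v_{M+1}$ has index congruent to $s$ modulo 2. Let $o_s=v_0$ for even $s$ and $o_s=v_{-1}$ for odd $s$. Successively for $i=k,\dots,1$, define
$$p_s=t_i(o_s,y_s,p_{s+P})\qquad((i-1)P\le s\le iP).$$
Here $y$ is a walk of length $P$ with inner interior vertices. It goes from $v_0$ to $p_{(i+1)P}$ if $t_i$ is forward, and from $p_{iP}$ to $v_0$ if $t_i$ is backward. Such walks exist by (F2) and (F3).

Both definitions of $p_{iP}$ give $u_i(v_0,p_{(i+1)P})$, and $p_0=v_0$. The walk is solid by downward induction, and (3) holds by construction. ∎

Now let $p_0,\dots,p_{N+2}$ be any route. A *schedule* is a sequence of integers $0=\tau_0<\dots<\tau_k\le N$. We say that link $i$ *occupies* $[\tau_{i-1},\tau_i]$.

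A *bridge* on $[a,b]$ is a walk $y_a,\dots,y_b$ from $p_a$ to $p_{b+2}$. It need not be solid. By (F3), we always take its interior vertices to be inner.

**Lemma 3 (shortening).** *Suppose that each interval occupied by a forward link has a bridge. Then there is a route $p'$ of length $N$, with the same ends as $p$, such that*
$$p'_s\in\langle p_s,p_{s+2},I\rangle\qquad\text{for all }s. \tag{4}$$

*Proof.* Let link $i$ occupy $[a,b]$. If it is forward, let $y$ be its bridge. If it is backward, let $y_a=p_{a+2}$ and $y_s=p_s$ for $a<s\le b$; this is also a walk. Put
$$p'_s=t_i(p_s,y_s,p_{s+2})\qquad(a\le s\le b).$$
For $\tau_k\le s\le N$, put $p'_s=p_{s+2}$.

At time $\tau_i$, each applicable definition gives $u_i(p_{\tau_i},p_{\tau_i+2})$. So the pieces fit together, $p'_0=p_0$, and $p'_N=p_{N+2}$. Each piece is solid, and (4) is immediate. ∎

**Proof of the upper bound in Theorem A.** Use the chain from Lemma 1. Give each forward link an interval of length $M+1$ and each backward link an interval of length 1. The total length is $qM+k$, and bridges always exist by (F2).

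Take a long route whose length has the parity of $qM+k$. Apply Lemma 3 repeatedly until its length is $qM+k$. ∎

**Proof of Corollary B.** We may assume that $\mathcal V$ is nontrivial. Choose a chain of $\mathcal V$ with the least possible number $\lambda$ of forward links, and let $C$ be its length. The preceding proof gives $J_{\mathcal V}(M)\le\lambda M+C$. Lemma 1 gives
$$\lambda\le q(M,J_{\mathcal V}(M))\le J_{\mathcal V}(M)/M.\qquad ∎$$

## 4. The upper bounds in Theorem C

Let $\omega=\omega_n$ and $M\ge2$. There are $f=\lfloor n/2\rfloor$ forward links. Put
$$L=(f-1)P+M.$$
The value in Theorem C is $L$, except that it is $L+1$ when $M=2$ and $n$ is odd.

### 4.1. Two invariants

Call a route *good* if
$$p_s\sim_Mp_r\qquad\text{whenever $s$ is even, $r>s$ and $r\equiv M\pmod2$.}$$
A good route has a bridge on every interval $[a,a+M]$ with $a$ even.

**Lemma 4.** *The routes of Lemma 2 are good. Goodness is preserved by shortening, by appending $v_M$ to a route ending at $v_{M+1}$, and by inserting a backtrack at $s$, that is, by passing from $w$ to*
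$$w_0,\dots,w_s,w_{s+1},w_s,w_{s+1},w_{s+2},\dots.$$

*Proof.* If $M$ is even, all vertices of $\Gamma_0$ are inner, so every route is good by (F2). Let $M$ be odd. The condition is automatic when $r-s\le M$.

If $r-s>M$, then $r>s+P$. So the first assertion follows by induction on $r-s$ from (3), (F1) and (F2).

For shortening, let $r-s>M$. Each of $p_s,p_{s+2}$ is $\sim_M$-related to each of $p_r,p_{r+2}$. Now use (4), (F1) and (F2).

Appending $v_M$ preserves goodness because $v_M$ is inner. Inserting a backtrack reverses the order only of the adjacent vertices $w_s,w_{s+1}$. ∎

The second invariant is needed **only for $M=3$**. For even $e$, consider the condition
$$p_s\sim_2\rho p_r\qquad\text{for all even }s\le r\le e. \tag{$S_e$}$$
It is automatic for $r-s\le2$, by (F3). Also, any two inner vertices of $\Gamma_0$ are $\sim_2$-related, since they lie in $\langle v_0,v_2\rangle$. Induction on $r-s$, using (3) and (F1), therefore shows that the walk of Lemma 2 satisfies every $(S_e)$.

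If $(S_e)$ holds, $a$ is even and $a+4\le e$, then $[a,a+3]$ has a bridge of the form
$$p_a,\quad y_{a+1},\quad \rho p_{a+4},\quad p_{a+5}.$$
Call such a bridge *standard*.

**Lemma 5.** *Let $M=3$ and let $p$ satisfy $(S_e)$. Suppose that, in a shortening of $p$, every forward link starting before time $e-2$ uses a standard bridge. Then $p'$ satisfies $(S_{e-2})$.*

*Proof.* For even $r\le e-2$, the construction gives $p'_r\in\langle p_r,p_{r+2},\rho p_{r+2}\rangle$. Hence $\rho p'_r\in\langle\rho p_r,\rho p_{r+2}\rangle$.

For even $s<r$, both $\rho p_r$ and $\rho p_{r+2}$ are $\sim_2$-related to $p_s$, to $p_{s+2}$, and to every inner vertex of $\Gamma_0$. Apply (4) and (F1). ∎

### 4.2. The basic schedule

Let the forward links occupy
$$[jP,\ jP+M]\qquad(0\le j<f),$$
and let the backward links fill the gaps. If $n$ is odd, let the final backward link occupy $[L,L+1]$.

Start with a long route from Lemma 2, of the appropriate parity, and shorten it repeatedly with this schedule. When $M=3$, use standard bridges, as Lemma 5 allows. We obtain a good route of length $L$ if $n$ is even, and of length $L+1$ if $n$ is odd.

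This proves the upper bound when $n$ is even or $M=2$.

### 4.3. Saving one step for odd $n$

Let $n=2f+1$ and $M\ge3$. We may use both the given chain, of type $(\mathsf{FB})^f$, and its reverse, of type $(\mathsf{BF})^f$.

**Lemma 6.** *Let $p$ be obtained from a route $w$ by inserting a backtrack at $s$. Consider a shortening of $p$ in which a forward link occupies $[s-M,s]$ and the next link is backward and occupies $[s,s+2]$. If the bridge of that forward link has $y_{s-1}=\rho w_{s+1}$, then $p'_{s-2}\sim_2p'_{s+2}$.*

*Proof.* Let the two links be $t_i,t_{i+1}$, and put $c=\rho w_{s+1}$. By (F3), $c$ is adjacent to $w_s$ and $w_{s+2}$. Therefore
$$\begin{aligned}p'_{s-2}=t_i(w_{s-2},y_{s-2},w_s)&\sim t_i(w_{s-1},c,c)\\&=t_{i+1}(w_{s-1},c,c)\sim t_{i+1}(w_s,w_s,w_{s+2})=p'_{s+2}.\qquad ∎\end{aligned}$$

The route of length $L+1$ from §4.2 ends at $v_{M+1}$. Append $v_M$ to obtain a good route $w$ of length $L+2$. If $M=3$, it satisfies $(S_{L+1})$.

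Insert a backtrack at $L$. Shorten with the basic schedule, except that the last link now occupies $[L,L+2]$. We have $\rho w_{L+1}=v_{M-1}$. Since $M\ge3$, every generator of $\Gamma_0$, and hence every vertex of $\Gamma_0$, is $\sim_{M-1}$-related to $v_{M-1}$. So the last bridge can be chosen as Lemma 6 requires.

Renaming the result $w$, we have a good route of length $L+2$ with
$$w_{L-2}\sim_2w_{L+2}. \tag{5}$$
If $M=3$, all bridges in this step can be taken standard, so $w$ also satisfies $(S_{L-1})$.

**Case $M\ge4$.** Shorten $w$ with the reversed chain. Let its forward links occupy
$$[jP+2,\ jP+2+M]\quad(0\le j\le f-2)\qquad\text{and}\qquad[L-2,L].$$
The backward links fill the rest of $[0,L]$. Their intervals have positive length: the last has length $P-4$ if $f\ge2$, and $M-2$ if $f=1$. Goodness and (5) supply the bridges. We obtain a route of length $L$.

**Case $M=3$.** Here $L=4f-1$. We move the shortcut (5) to the beginning of the route. For odd $s$ with $1\le s\le L-2$, consider the statement

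> $Q(s)$: there is a good route $w$ of length $L+2$ that satisfies $(S_{s+1})$ and $w_s\sim_2w_{s+4}$.

We have proved $Q(L-2)$. Suppose that $Q(s)$ holds with $s\ge3$. Insert a backtrack at $s$. The resulting route $p$ is good, satisfies $(S_{s+1})$, and has $p_{s+2}\sim_2p_{s+6}$.

Let the forward links occupy the $f$ intervals
$$[b-3,b]\qquad(3\le b\le L+2,\quad b\equiv s\!\!\pmod4),$$
except that $[s+1,s+4]$ is replaced by $[s+2,s+4]$. Let backward links fill the rest of $[0,L+2]$. This is a schedule for $(\mathsf{FB})^f$ if $s\equiv3\pmod4$, and for $(\mathsf{BF})^f$ if $s\equiv1\pmod4$.

For $b\le s$, use standard bridges. On $[s+2,s+4]$, use $p_{s+2}\sim_2p_{s+6}$. The later bridges exist by goodness. By Lemmas 4, 5 and 6, the shortened route witnesses $Q(s-2)$.

Thus $Q(1)$ holds. Shorten a route witnessing it with the reversed chain, placing the forward links on $[1,3]$ and on $[4j,4j+3]$ for $1\le j<f$. This gives a route of length $L$, and completes the proof of the upper bounds in Theorem C. ∎

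## 5. Lower bounds

Let $\omega$ have length $k\ge2$ and begin with $\mathsf F$. Fix $N\ge1$ and $K\subseteq\{1,\dots,N-1\}$. Say that $K$ *accommodates* $\omega$ if one can choose $\theta_i\in K$ for each forward link $i$ so that:

* $|\theta_i-\theta_j|\ge|i-j|+1$ whenever $i\ne j$;
* if $\omega$ ends with $\mathsf B$, then at least one of $1,N-1$ is not among the $\theta_i$.

**Proposition 7.** *Suppose that $K$ does not accommodate $\omega$, and that $K$ meets every open interval $(s,s+M)$ with $s$ even and $0\le s\le N-M$. Then (1) fails in a finite algebra of $\mathcal W_\omega$. If $M=2$, that algebra generates a variety that is not $(N+1)$-modular.*

### 5.1. A graph construction

A *marked graph* is a finite bipartite graph with specified sides $G_0,G_1$ and three sets of vertices: *marked vertices*, *sources* and *sinks*. Homomorphisms preserve the sides, adjacency and these three sets. A *$K$-walk* is a walk $z_0,\dots,z_N$ from a source to a sink such that $z_s$ is marked for all $s\in K$.

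Let $\mathbf D\in\mathcal W_\omega$ be the algebra on $\{0,1\}$ with $u_i=x\wedge z$ for $0<i<k$ and
$$t_1=x\wedge(y\vee z),\qquad t_i=x\wedge z\quad(1<i<k),$$
$$t_k=\begin{cases}z\wedge(x\vee y)&\text{if link $k$ is forward},\\ z\wedge(x\vee\neg y)&\text{if link $k$ is backward}.\end{cases}$$

For a marked graph $G$, define a marked graph $T(G)$. Its vertices on each side are:

* the *old* vertices, namely those of $G$;
* formal symbols $u_i(a,c)$, where $0<i<k$ and $a\ne c$;
* formal symbols $t_i(a,b,c)$, where $1\le i\le k$ and $a,b,c$ are pairwise distinct.

The entries $a,b,c$ are vertices of $G$ on that side. Every expression $t_i(a,b,c)$, with or without repeated entries, denotes a unique vertex of $T(G)$ by the chain identities.

Join $t_i(a,b,c)$ to $t_i(a',b',c')$ whenever $a\sim a'$, $b\sim b'$ and $c\sim c'$ in $G$. Mark $t_i(a,b,c)$ whenever $t_i^{\mathbf D}(\varepsilon)=1$ for some $\varepsilon\in\{0,1\}^3$ that has ones only at positions where $(a,b,c)$ has marked entries. The sources and sinks are those of $G$.

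The inclusion $G\to T(G)$ is a homomorphism. Moreover, an old vertex marked in $T(G)$ is already marked in $G$. This follows from $t_i^{\mathbf D}\le x$ for $i<k$ and $t_i^{\mathbf D}\le z$ for $i>1$.

**Lemma 8.** *If $K$ does not accommodate $\omega$ and $T(G)$ has a $K$-walk, then so does $G$.*

*Proof.* Cut the $K$-walk at its old vertices, and consider one piece $z_\sigma,\dots,z_\tau$. Its ends are old and its interior vertices are not. It suffices to replace it by a walk in $G$ with the same ends and length, marked at the interior times in $K$.

Represent each step as $t_i(a,b,c)\sim t_i(a',b',c')$, with adjacent entries. A vertex that is not old determines the first and third entries of any expression for it. So these entries form walks $a_\sigma,\dots,a_\tau$ and $c_\sigma,\dots,c_\tau$ in $G$.

At an end time $s$, call a vertex *acceptable* if it equals $z_s$. At an interior time in $K$, call it acceptable if it is marked. At other times every vertex is acceptable. At least one of $a_s,c_s$ is always acceptable. Call $s$ a *left time* if $c_s$ is not acceptable, and a *right time* if $a_s$ is not.

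Whenever $a_s\ne c_s$, define a height $h_s$. It is $i$ if the expression at time $s$ reduces to $u_i(a_s,c_s)$, where $0\le i\le k$. It is $i-\frac12$ if the expression is $t_i$ with pairwise distinct entries. Heights are defined at all interior, left and right times. The heights at the ends of a step represented by $t_i$ lie in $[i-1,i]$, so the height cannot jump over an integer.

The operations of $\mathbf D$ give the following.

* A left time either has height $0$, or belongs to $K$ and has height $\frac12$.
* A right time either has height $k$, or belongs to $K$ and has height $k-\frac12$ or $k-1$. Height $k-1$ is possible only if link $k$ is backward.

Indeed, a mark with unmarked third entry must come from $t_1$ and $\varepsilon=(1,1,0)$. A mark with unmarked first entry must come from $t_k$, and if that link is forward then $\varepsilon=(0,1,1)$.

Let $l$ be a left time and $r$ a right time, with no left or right time between them. Assume $l<r$. The other case is symmetric, because accommodation is invariant under $s\mapsto N-s$.

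*Claim. There are $l\le s<s'\le r$, with no element of $K$ strictly between $s$ and $s'$, such that $a_s\sim_{s'-s}c_{s'}$ in $G$.*

Suppose not. For each forward link $i$, we find $\theta_i\in K\cap[l,r]$ of height $i-\frac12$. If $l$ or $r$ has that height, take that time.

Otherwise $h_l\le i-1$ and $h_r\ge i$. So there are $s<s'$ in $[l,r]$ of heights $i-1$ and $i$, with all intermediate heights equal to $i-\frac12$. Every step between them is represented by $t_i$. Since this link is forward, the middle entries form a walk from $a_s$ to $c_{s'}$. Our supposition gives an intermediate time $\theta_i\in K$.

Between $\theta_i$ and $\theta_j$, the height takes at least $|i-j|$ integer values. Hence $|\theta_i-\theta_j|\ge|i-j|+1$ for $i\ne j$.

If link $k$ is backward, then every $\theta_i$ has height at most $k-\frac32$, so $\theta_i<r$. Either $r\in K$, or $h_r=k$ and $\theta_i\le r-2$. In both cases $\theta_i\le N-2$. Thus $K$ accommodates $\omega$, a contradiction. This proves the claim.

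Now follow the walk $a$ at left times and the walk $c$ at right times. Between consecutive such times of opposite kinds, switch walks using the claim. If there are no such times, follow $a$ throughout. This gives the required replacement. ∎

**Proof of Proposition 7.** Call a marked graph *blocked* if it has no $K$-walk. We first construct a blocked graph to which every blocked graph maps homomorphically.

For a vertex $x$ of a blocked graph, let $R(x)$ be the set of $s\le N$ for which some walk $z_0,\dots,z_s=x$ starts at a source and is marked at all its times in $K$. The *profile* of $x$ records $R(x)$, the side of $x$, and whether $x$ is marked, a source or a sink.

Form a marked graph from the finitely many profiles that occur. Join two profiles if they occur at adjacent vertices of some blocked graph. Every blocked graph maps to this graph. Along a $K$-walk of profiles, induction shows that $s$ belongs to the $R$-component of the $s$th profile. This is impossible for $s=N$ at a sink, so the graph of profiles is blocked.

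Choose such a universal blocked graph $U$ with the fewest vertices. Every endomorphism of $U$ is surjective, and hence is an automorphism. By Lemma 8, there is a homomorphism $T(U)\to U$. After composing with an automorphism, we may assume that it fixes $U$ pointwise.

Evaluating formal expressions by this homomorphism makes the sides $U_0,U_1$ into algebras of $\mathcal W_\omega$. By the definition of edges and marks in $T(U)$, the set
$$A=\{(x,y,\varepsilon)\in U_0\times U_1\times D:\ x\sim y,\text{ and $x,y$ are marked if }\varepsilon=1\}$$
is a subalgebra. Let $\beta,\gamma,\alpha$ be the kernels of its first, second and third projections.

Consider the path $v_{-1},v_0,\dots,v_{M+1}$. Give it source $v_0$, sinks $v_M,v_{M+1}$, and marked vertices $v_{-1},v_0,v_M,v_{M+1}$. A walk of length $N$ from source to sink contains a passage from $v_0$ to $v_M$ with unmarked interior. This passage starts at an even time and has length at least $M$, so its interior contains a time in $K$. The path is therefore blocked, and maps to $U$.

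The images of its edges give elements $b_0,\dots,b_{M+1}$ of $A$, where we set $\varepsilon=1$ for $b_0,b_{M+1}$ and $\varepsilon=0$ for the others. They witness
$$(b_0,b_{M+1})\in\alpha(\beta\circ_{M+1}\gamma).$$
Suppose this pair lay in $\alpha\beta\circ_{N+1}\alpha\gamma$. The vertices shared by consecutive witnesses would then form a walk of length $N$ in $U$ from a source to a sink, with every vertex marked. This is impossible, so (1) fails.

If $M=2$, then also $b_1\mathrel\alpha b_2$. Hence $(b_0,b_3)\in\alpha(\beta\circ\alpha\gamma\circ\beta)$, which proves the last assertion. ∎

### 5.2. Applications

**The lower bound $L$ in Theorem C.** For $n=2$ we have $L=M$. This is witnessed by the lattice $0<1<\dots<M+1$, with $\alpha$ total and $\beta,\gamma$ collapsing alternate covering pairs.

For $n\ge3$, take $\omega=\omega_n$, $N=L-1$ and
$$K=\bigcup_{j=0}^{f-2}\{jP+M-1,\ jP+M+1\}.$$
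Accommodation would require $f$ elements of $K$ at pairwise distance at least 3. Each of the $f-1$ displayed pairs can supply at most one, so $K$ does not accommodate $\omega$.

An even $s$ with $0\le s\le N-M$ has the form $jP+d$, where $0\le j\le f-2$, $d$ is even and $0\le d\le M$. The interval $(s,s+M)$ contains $jP+M-1$ if $d=0$, and $jP+M+1$ otherwise. Proposition 7 gives a finite algebra whose variety has $J(M)\ge L$.

**The case $M=2$, $n=2f+1$, and Theorem D.** Take $\omega=\omega_n$, $N=4f-2$ and
$$K=\{1,3,5,\dots,4f-3\}.$$
This set meets all the required intervals. Its only subset of $f$ elements at pairwise distance at least 3 is $\{1,5,\dots,4f-3\}$, which contains both $1$ and $N-1$. Since $\omega$ ends with $\mathsf B$, it is not accommodated.

As $N+1=2n-3$, Proposition 7 gives a finite algebra whose variety has $J(2)\ge2n-3$ and is not $(2n-3)$-modular. The upper bound $J(2)\le2n-3$ from §4.2 implies $(2n-2)$-modularity. This completes the proofs of Theorems C and D. ∎

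**Optimality in Theorem A.** The case $q=0$ is trivial. For $q\ge1$, take $\mathcal V=\mathcal W_{\mathsf F^q}$. By [L1, Proposition 3.1], $J_{\mathcal V}(m)\le qm$ for even $m$, and $J_{\mathcal V}(m)\le q(m+1)-1$ for odd $m$. Thus $J_{\mathcal V}(m)\le k$.

If $q=1$, the lattice example gives $J_{\mathcal V}(M)\ge M$. If $q\ge2$ and $M$ is even, take
$$N=qM-1,\qquad K=\{M-1,\ 2M-1,\ \dots,\ (q-1)M-1\}.$$
This set meets all the required intervals and has fewer than $q$ elements. Proposition 7 gives $J_{\mathcal V}(M)\ge qM$. For odd $M$, inequality (2) then gives $2J_{\mathcal V}(M)\ge J_{\mathcal V}(2M)\ge2qM$. ∎

## 6. Proof of Theorem E

We may assume $n\ge2$. Work in $\mathcal W_{\omega_n}$, with its chain $t_i,u_i$ of length $k=n-1$. Let $H$ be the free algebra on $x,z$. Put
$$E=\{(t(x,x,z),t(x,z,z)):t\text{ a ternary term}\}.$$
Let $E_0\subseteq E$ consist of the pairs obtained from terms satisfying $t(x,y,x)=x$.

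The relation $E$ is a reflexive subalgebra of $H^2$ containing $\{x\}\times H$. The relation $E_0$ contains $(x,x)$ and $(z,z)$. For every term with $t(x,y,x)=x$, we have
$$t(E_0,E,E_0)\subseteq E_0. \tag{6}$$
A directed $E_0$-path $x=p_0,\dots,p_N=z$ amounts to a chain of type $\mathsf F^N$. Call the path *transitive* if $(p_i,p_j)\in E$ for all $i\le j$.

*A transitive path exists.* By [KKMM, Theorem 1.1], every congruence distributive variety has a chain of type $\mathsf F^N$ for some $N$. Padding with projections, assume $N\ge k$. Denote its links by $g_i$ and its binary terms by $w_i$. Set $p_{N+1}=z$, and define
$$p_i=w_i(x,p_{i+1})\qquad(i=N,\dots,0).$$
Then $p_N=z$ and $p_0=x$. By (6) and downward induction,
$$(p_i,p_{i+1})=\bigl(g_{i+1}(x,x,p_{i+1}),\ g_{i+1}(x,p_{i+2},p_{i+2})\bigr)\in E_0\qquad(i<N).$$
For $i\le j$ we have $p_i\in\langle x,p_j\rangle$. Since $(x,p_j)$ and $(p_j,p_j)$ lie in $E$, idempotence gives $(p_i,p_j)\in E$.

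*A transitive path of length $N>k$ can be shortened.* Put $u_i(x,z)=z$ for $i>k$, and define
$$p'_i=u_i(p_i,p_{i+1})\qquad(0\le i<N).$$
This sequence runs from $x$ to $z$. For $1\le i\le k$, the pair $(p'_{i-1},p'_i)$ is obtained by applying $t_i$ to three pairs. The first is $(p_{i-1},p_i)$ and the third is $(p_i,p_{i+1})$. The middle pair is $(p_{i-1},p_{i+1})$ if the link is forward, and $(p_i,p_i)$ if it is backward.

Either middle pair lies in $E$, so $(p'_{i-1},p'_i)\in E_0$ by (6). For $i>k$, this pair is an edge of the original path.

Finally, for $i<j$ we have $\{p_i,p_{i+1}\}\times\{p_j,p_{j+1}\}\subseteq E$. Idempotence gives $(p'_i,p'_j)\in E$, so $p'$ is again transitive.

Repeating the shortening gives a path of length $k$, and hence a chain of type $\mathsf F^{n-1}$. ∎
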